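\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{defin}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb R}
\def\E{\mathcal E}
\def\H{\mathcal H}
\def\eps{\varepsilon}
\DeclareMathOperator{\spt}{spt}

\begin{document}

\title[Regularity of minimizing sets for non-local energies]{On the existence and regularity of minimizing sets of every volume for non-local energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study sets of given volume which minimize a non-local interaction energy with no perimeter term. For a smooth confining kernel we prove that, unless its Taylor series at the origin is conditionally positive, minimizing sets exist for every volume and have finite perimeter. Both conclusions can fail in the excluded class. For an open and dense class of smooth kernels, and for mildly repulsive kernels such as $|x|^\alpha/\alpha-|x|^\beta/\beta$ with $\alpha>\beta>2$, we also prove partial regularity: the singular part of the essential boundary is $\H^{N-2}$-negligible if $N\geq 3$, and in the plane the boundary has finitely many singular points. Finally, for the same open and dense class, every minimizer among probability measures is a finite sum of Dirac masses.
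\end{abstract}

\maketitle

\section{Introduction}

A radial kernel $g:\R^N\to\R$ assigns to a measure $\mu$ the interaction energy
\[
\E(\mu)=\iint g(x-y)\,d\mu(x)\,d\mu(y)\,.
\]
Identifying a function with the measure having it as density, and a set with its characteristic function, one obtains for $m>0$ three minimization problems,
\begin{gather}
\min\big\{\E(E):\ E\subseteq\R^N,\ |E|=m\big\}\,,\label{Psets}\\
\min\big\{\E(f):\ 0\leq f\leq 1,\ \|f\|_1=m\big\}\,,\label{Pdens}\\
\min\big\{\E(\mu):\ \mu \text{ probability measure on }\R^N\big\}\,.\label{Pmeas}
\end{gather}
When $g$ grows at infinity, the last two are solvable by compactness. The first is solvable exactly when some solution of~\eqref{Pdens} takes only the values $0$ and $1$, see~\cite{BCT}. Even then, nothing in the energy penalizes a wild boundary.

Most of what is known concerns the power-law kernels
\begin{equation}\label{power}
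g(x)=\frac{|x|^\alpha}{\alpha}-\frac{|x|^\beta}{\beta}\,,\qquad \alpha>\beta\,.
\end{equation}
For strong repulsion, optimal sets may fail to exist when $m$ is small~\cite{BCT,FL1}. Balls are optimal for large $m$ in a wide range of cases~\cite{BCT,C,FL2}; we refer to~\cite{Fr} for a survey. For weak repulsion, Carrillo, Figalli and Patacchini~\cite{CFP} proved that solutions of~\eqref{Pmeas} have finite support if $g$ behaves like $-|x|^\beta$ at the origin with $\beta>2$. The borderline $\beta=2$ is the typical behaviour of a smooth repulsive kernel, and it is singled out as an open problem in~\cite{BGMPV}. For certain powers, the solutions of~\eqref{Pmeas} were identified by Davies, Lim and McCann~\cite{DLM1,DLM2}. Starting from their classification, Carazzato, Pratelli and Topaloglu found optimal sets which are not balls (see also Clark's thesis~\cite{Cla}).

\begin{theorem}[Carazzato--Pratelli--Topaloglu, \cite{CPT}]\label{thmCPT}
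Let $N\geq2$ and let $g$ be given by~\eqref{power}. If $\beta\geq2$, $\alpha\geq 4$ and $(\alpha,\beta)\neq(4,2)$, then for small $m$ problem~\eqref{Psets} is solved by a union of $N+1$ convex sets lying near the vertices of a regular simplex. If $\beta=2<\alpha<4$, then for each $m$ it is solved by a ball or an annulus.
\end{theorem}

The same paper gives a small-volume criterion for general kernels, which requires non-degeneracy of the solutions of~\eqref{Pmeas}. It leaves open what happens for intermediate volumes. In all these results, information on the boundary comes from symmetry or from closeness to a known limit.

The aim of this paper is an existence and regularity theory which needs neither, and which holds for every volume. Besides smoothness and growth, our assumptions concern only the behaviour of $g$ at the origin. We call a smooth kernel \emph{indefinite} if the energy is negative on some linear combination of derivatives of a Dirac mass. If $\sum c_k|x|^{2k}$ is the Taylor series of $g$, it is enough that $(-1)^kc_k<0$ for a single $k\geq1$. We prove the following, for all $N\geq2$ and $m>0$.

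\begin{itemize}
\item If $g$ is smooth and indefinite, every solution of~\eqref{Pdens} is a set of \emph{finite perimeter} (Theorem~\ref{thm:perimeter}). If $g$ is not indefinite, optimal sets may fail to exist, or may have infinite perimeter (Proposition~\ref{prop:examples}).
\item If $g$ is mildly repulsive, for instance~\eqref{power} with $\beta>2$, every solution of~\eqref{Pdens} is a set of finite perimeter which is \emph{partially regular} (Theorem~\ref{thm:mild}). This means that its singular set is $\H^{N-2}$-negligible for $N\geq3$, and finite for $N=2$.
\item For an \emph{open and dense} class of smooth kernels the same holds, and moreover every solution of~\eqref{Pmeas} has finite support (Theorem~\ref{thm:generic}). In particular, the borderline $\beta=2$ is generically discrete.
\end{itemize}

Existence turns out to be the elementary part. The difficulty with regularity is that the Euler--Lagrange condition only describes $E$ as a sublevel set of its potential, and a level set of a smooth function can be any closed set. No local elliptic equation is available, and so no unique continuation or monotonicity formula. We use the second variation instead. Formally, it says that
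\begin{equation}\label{formal}
\int_{\partial E}|\nabla u|\,\varphi^2\,d\H^{N-1}+\iint_{\partial E\times\partial E} g(x-y)\varphi(x)\varphi(y)\,d\H^{N-1}d\H^{N-1}\geq0
\end{equation}
for $\varphi$ with zero mean, where $u$ is the potential minus the Lagrange multiplier. Our main step is a dual form of~\eqref{formal} which makes sense for a merely measurable $E$. For an indefinite kernel it produces, at each point, a function $q$ vanishing to \emph{finite} order such that, formally, $\int_{\partial E}q^2/|\nabla u|<\infty$. A divided difference estimate then bounds how often a line can cross the boundary.

Several ingredients have a history. Conditional positivity of the kernel on the support of an optimal measure goes back to Bj\"orck~\cite{Bj}, and it is tested against finite differences in~\cite{BGMPV,FS}. Our Lemma~\ref{lem:sector} is a quantitative version of the three-point argument of~\cite{CFP}. Inequalities like~\eqref{formal} are used to study singular points in the unstable obstacle problem and its relatives~\cite{CKT,FMP,MW}, where $u$ solves a second order equation. Perimeter bounds for stable non-local minimal surfaces were obtained in~\cite{CSV}, by a different mechanism.

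\subsection{Plan of the paper}
Section~\ref{sec:prel} defines the classes of kernels and contains two lemmas on the cost of moving the boundary. In Section~\ref{sec:main} we first prove existence, finiteness of the perimeter, and a criterion for partial regularity. We then treat mildly repulsive and power-law kernels. We conclude with generic kernels, the counterexamples, and the questions that we leave open.

\section{Notation and preliminary facts}\label{sec:prel}

We always assume $N\geq2$. A \emph{kernel} is a continuous radial function $g:\R^N\to\R$ which tends to $+\infty$ at infinity and is non-decreasing in $|x|$ outside some ball. We write $g(t)$ for its value at $|x|=t$. The symmetric bilinear form associated with the energy is denoted by $\E(\cdot,\cdot)$; when $g$ is smooth, it is defined on compactly supported distributions. We say that $g$ is \emph{conditionally positive on} $X\subseteq\R^N$ if $\E(\sum a_i\delta_{x_i})\geq0$ for all finite families of points $x_i\in X$ and real weights with $\sum a_i=0$.

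The following facts are proved in~\cite[Proposition~2.1, Lemma~2.2, Proposition~2.4]{CPT}.

\begin{prop}\label{prop:basic}
Problems~\eqref{Pdens} and~\eqref{Pmeas} have solutions. Each solution $f$ of~\eqref{Pdens} has compact support, and there is $\lambda\in\R$ such that the function $u=g*f-\lambda$ satisfies
\begin{equation}\label{EL}
f=1\ \text{ a.e. in }\{u<0\}\,,\qquad f=0\ \text{ a.e. in }\{u>0\}\,.
\end{equation}
\end{prop}

A compactly supported density is a weak$^*$ limit of uniformly bounded sets with the same mass. Hence the infima in~\eqref{Psets} and~\eqref{Pdens} agree, and a set solves the first problem if and only if its characteristic function solves the second.

Given a solution $f$, we call $\xi$ \emph{admissible} if it has compact support, $0\leq f+\xi\leq1$ and $\int\xi=0$. By~\eqref{EL} and by minimality, every admissible $\xi$ satisfies
\begin{equation}\label{min}
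\int u\,\xi\geq0\,,\qquad 2\int u\,\xi+\E(\xi)\geq0\,.
\end{equation}

For integers $1\leq K\leq L$, let $\mathcal T_{K,L}$ be the space of functionals $T(\varphi)=\sum_{K\leq|\kappa|\leq L}a_\kappa\,\partial^\kappa\varphi(0)$ with real coefficients. If $g$ is smooth, then
\[
\E(T)=\sum_{\kappa,\kappa'}(-1)^{|\kappa'|}a_\kappa a_{\kappa'}\,\partial^{\kappa+\kappa'}g(0)
\]
depends only on its Taylor series.

\begin{defin}\label{def:kernels}
A kernel $g\in C^\infty(\R^N)$ is \emph{indefinite} if $\E(T)<0$ for some $L$ and some $T\in\mathcal T_{1,L}$. It is \emph{strongly indefinite} if there is $K\geq1$ such that $\E$ is negative definite on $\mathcal T_{K,L}$, where $L=\binom{N+K-1}{N}$ is the dimension of the space of polynomials of degree less than $K$.

A kernel $g\in C^2(\R^N)$ is \emph{mildly repulsive} if $g(0)=0$ and, for some $\beta>2$, the following hold: $t^{1-\beta}g'(t)$ has a finite negative limit as $t\searrow0$; and, with $k=\lfloor\beta\rfloor+1$, one has $g\in C^{k+1}(\R^N\setminus\{0\})$ and $|D^jg(x)|\leq C|x|^{\beta-j}$ for $0<|x|<1$ and $j\leq k+1$.
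\end{defin}

The condition on $g'$ is the one of~\cite{CFP}. The kernel~\eqref{power} is mildly repulsive whenever $\beta>2$.

We will work along lines. Given a measurable set $E$, a unit vector $e$ and $z\in e^\perp$, let $J_z$ be the set of points $y\in z+\R e$ such that every neighbourhood of $y$ in this line meets both $E$ and its complement in sets of positive length. We use two standard facts~\cite[Section~3.11]{AFP}. First, $E$ has finite perimeter in a ball $B$ as soon as
\begin{equation}\label{BV}
\int_{e^\perp}\#(J_z\cap B)\,dz<\infty
\end{equation}
for $N$ linearly independent directions $e$. Second, if $E$ has finite perimeter, with reduced boundary $\partial^*E$ and normal $\nu_E$, then for every Borel $\varphi\geq0$
\begin{equation}\label{slice}
\int_{\partial^*E}\varphi\,|\nu_E\cdot e|\,d\H^{N-1}=\int_{e^\perp}\sum_{y\in J_z}\varphi(y)\,dz\,.
\end{equation}
Integrals over $e^\perp$ are understood as upper integrals when needed, and $1/0=+\infty$.

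For the rest of this section, assume that $g\in C^1$ and that $f=\chi_E$ solves~\eqref{Pdens}. For a bounded open set $U$ we define
\[
D(U)=\liminf_{t\searrow0}\,\frac1t\,\min\Big\{\big|(U\setminus E)\cap\{u\leq t\}\big|\,,\ \big|U\cap E\cap\{u\geq-t\}\big|\Big\}\,.
\]
This is large when volume can be both added and removed in $U$ at little cost. It replaces $\int_{U\cap\partial E}|\nabla u|^{-1}$, which has no meaning yet. We also set
\[
F=\big\{x\in\R^N:\ D(U)=+\infty\text{ for every bounded open }U\ni x\big\}\,.
\]
This set is closed and contained in $\spt f$, hence compact.

\begin{lemma}\label{lem:lines}
Fix a direction $e$. For almost every $z\in e^\perp$ and every $y\in J_z$ we have $u(y)=0$, and every neighbourhood $V$ of $y$ in $z+\R e$ satisfies
\begin{equation}\label{1d}
\liminf_{t\searrow0}\frac{\H^1\big((V\setminus E)\cap\{u\leq t\}\big)}t\geq\frac1{|\partial_eu(y)|}\,,\qquad
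\liminf_{t\searrow0}\frac{\H^1\big(V\cap E\cap\{u\geq-t\}\big)}t\geq\frac1{|\partial_eu(y)|}\,.
\end{equation}
Consequently, for every bounded open $U$,
\begin{equation}\label{linesD}
\int_{e^\perp}\sum_{y\in J_z\cap U}\frac1{|\partial_eu(y)|}\,dz\leq D(U)\,.
\end{equation}
\end{lemma}

\begin{proof}
For almost every $z$, condition~\eqref{EL} holds almost everywhere on the line, and then $u=0$ on $J_z$. Take $M>|\partial_eu(y)|$ and shrink $V$ to an interval on which $|\partial_eu|\leq M$. If $u$ is positive somewhere in $V$, then for small $t$ it takes in $V$ all the values in $(0,t]$. So $V\cap\{0<u\leq t\}$ has length at least $t/M$, and almost all of it lies outside $E$. Otherwise $u\leq0$ on $V$. Then $(V\setminus E)\cap\{u\leq t\}=V\setminus E$ has a fixed positive length, and the first quotient diverges. Letting $M\searrow|\partial_eu(y)|$ gives the first inequality, and the second is symmetric.

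For~\eqref{linesD}, take $t_n\searrow0$ realizing $D(U)$, with the minimum always attained by the same term. Apply Fubini's theorem and Fatou's lemma, and on each line use~\eqref{1d} in disjoint neighbourhoods of any finite number of points of $J_z\cap U$.
\end{proof}

\begin{lemma}\label{lem:clusters}
Let $U_1,\dots,U_n$ be disjoint bounded open sets with $D(U_i)>0$, and let $\sum a_i=0$. Then
\[
\sup\,\E\Big(\sum a_i\nu_i\Big)+2\sum\frac{a_i^2}{D(U_i)}\geq0\,,
\]
where the supremum is over probability measures $\nu_i$ concentrated on $U_i$. In particular, $g$ is conditionally positive on $F$.
\end{lemma}

\begin{proof}
We may assume $a_i\neq0$. Take $0<d_i<D(U_i)$ and a small $\tau>0$, and set $t_i=\tau|a_i|/d_i$. Let $A_i=(U_i\setminus E)\cap\{u\leq t_i\}$ if $a_i>0$, and $A_i=U_i\cap E\cap\{u\geq-t_i\}$ if $a_i<0$. Then $|A_i|\geq\tau|a_i|$. Hence, with $\nu_i=\chi_{A_i}/|A_i|$, the function $\xi=\tau\sum a_i\nu_i$ is admissible, and $\int u\,\xi\leq\tau^2\sum a_i^2/d_i$. We insert this in~\eqref{min}, divide by $\tau^2$, and let $d_i\nearrow D(U_i)$. The last claim follows by shrinking the sets $U_i$ to distinct points of $F$.
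\end{proof}

\section{Regularity of minimal sets with arbitrary volume}\label{sec:main}

\subsection{Existence and regularity for general kernels}

We begin by excluding values strictly between $0$ and $1$.

\begin{prop}\label{prop:existence}
Let $g$ be a kernel. Suppose that there is $n$ such that every ball centred at the origin contains $n$ points on which $g$ is not conditionally positive. Then, for every $m>0$, every solution of~\eqref{Pdens} is a characteristic function. The assumption holds for indefinite kernels and for mildly repulsive kernels.
\end{prop}

\begin{proof}
Suppose that $A=\{\delta<f<1-\delta\}$ has positive measure for some $\delta>0$. By~\eqref{EL}, $u=0$ almost everywhere in $A$. Choose points $x_1,\dots,x_n$ and weights with $\sum a_i=0$ and $\E(\sum a_i\delta_{x_i})<0$. Since translations are continuous in $L^1$, we can take the points so close to the origin that $\bigcap_i(A-x_i)$ has positive measure. Let $A'$ be a subset of this intersection with positive measure and very small diameter. Then $\xi=t\sum a_i\chi_{A'+x_i}$ is admissible for small $t>0$. It satisfies $\int u\,\xi=0$ and, by continuity of $g$, $\E(\xi)<0$. This contradicts~\eqref{min}.

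If $g$ is indefinite, replace the derivatives in $T$ by difference quotients of step $h$. The resulting measures have zero mass and a bounded number of atoms, and their energy tends to $\E(T)<0$ as $h\to0$. If $g$ is mildly repulsive, then $g(t)=-(c+o(1))t^\beta$ with $c>0$, so
\[
\E(\delta_{-he}-2\delta_0+\delta_{he})=2g(2h)-8g(h)=c\big(8-2^{\beta+1}+o(1)\big)h^\beta<0\,.\qedhere
\]
\end{proof}

The next lemma is the dual form of the second variation. Its point is that the weight $q$ cannot vanish to infinite order.

\begin{lemma}\label{lem:dual}
Let $g$ be indefinite, with $L$ as in Definition~\ref{def:kernels}. Let $\chi_E$ solve~\eqref{Pdens}, and let $B$ be an open ball containing its support. For each $x_0\in B$ there is $q\in C^{2L}(\overline B)$ such that $\partial^\kappa q(x_0)\neq0$ for some $|\kappa|\leq L$ and, for every direction $e$,
\begin{equation}\label{dual}
\int_{e^\perp}\ \sum_{y\in J_z\cap B,\ q(y)\neq0}\frac{q(y)^2}{|\partial_eu(y)|}\,dz<\infty\,.
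\end{equation}
\end{lemma}

\begin{proof}
Translate the functional $T$ of Definition~\ref{def:kernels} to $x_0$, so that $T(1)=0$ and $\E(T)<0$. Let $\mathcal Q$ be the closed unit ball of $C^{2L,1}(\overline B)$, normed so that $|q|\leq1$ for $q\in\mathcal Q$. It is convex, and compact in $C^{2L}(\overline B)$. For $S$ in the dual of $C^{2L}(\overline B)$ we set $\|S\|=\max_{q\in\mathcal Q}S(q)$. Since $g$ is smooth, $|\E(S,S')|\leq C\|S\|\,\|S'\|$. Hence there is $\eps>0$ such that
\begin{equation}\label{nearT}
\E(S)\leq-2\eps\qquad\text{whenever }\|T-S\|\leq\eps\,.
\end{equation}

\smallskip
\noindent\emph{Step I. A separating function.}
Let $\mathcal X$ be the convex set of admissible functions vanishing outside $B$. For every $\tau>0$ and $\xi\in\mathcal X$ we have
\[
\frac1{\tau^2}\int u\,\xi+\Big\|T-\frac\xi\tau\Big\|\geq\eps\,.
\]
Indeed, both terms are non-negative, and if the second is at most $\eps$ then~\eqref{min} and~\eqref{nearT} give $\int u\,\xi\geq\eps\tau^2$. The left hand side is the maximum over $q\in\mathcal Q$ of an expression which is affine in $\xi$, and affine and continuous in $q$. By the minimax theorem~\cite{Fan}, there is $q_\tau\in\mathcal Q$ such that
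\[
\frac1{\tau^2}\int u\,\xi+T(q_\tau)-\frac1\tau\int q_\tau\,\xi\geq\eps\qquad\forall\,\xi\in\mathcal X\,.
\]
Taking first $\xi=0$ and then a general $\xi$, we get
\begin{equation}\label{sep}
T(q_\tau)\geq\eps\,,\qquad\sup_{\xi\in\mathcal X}\int(\tau q_\tau-u)\,\xi\leq\tau^2\|T\|\,.
\end{equation}

\smallskip
\noindent\emph{Step II. Removing the mass constraint.}
For a continuous function $p$, define
\[
\Lambda_\tau(p)=\int_{B\setminus E}(\tau p-u)_++\int_E(u-\tau p)_+\,.
\]
By the bathtub principle, the supremum in~\eqref{sep} equals $\min_{c\in\R}\Lambda_\tau(q_\tau-c)$. For $c\geq1$ the first integral in $\Lambda_\tau(q_\tau-c)$ vanishes by~\eqref{EL}, and the second is non-decreasing in $c$. Symmetrically, $\Lambda_\tau(q_\tau-c)$ is non-increasing for $c\leq-1$. So the minimum is attained at some $c_\tau\in[-1,1]$. Along a sequence $\tau\searrow0$, the functions $p_\tau=q_\tau-c_\tau$ converge in $C^{2L}(\overline B)$ to some $q$, and
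\begin{equation}\label{Lambda}
T(q)\geq\eps\,,\qquad\Lambda_\tau(p_\tau)\leq\tau^2\|T\|\,.
\end{equation}
The first inequality shows that some derivative of $q$ of order at most $L$ is non-zero at $x_0$.

\smallskip
\noindent\emph{Step III. Passing to the limit along lines.}
Take a line for which Lemma~\ref{lem:lines} holds, and $y\in J_z\cap B$ with $q(y)>0$. If $V$ is a small interval around $y$, then $p_\tau\geq\frac34q(y)$ on $V$ for small $\tau$. Hence $\tau p_\tau-u\geq\tau q(y)/4$ on $V\cap\{u\leq\tau q(y)/2\}$, and~\eqref{1d} gives
\[
\liminf_{\tau\searrow0}\frac1{\tau^2}\int_{V\setminus E}(\tau p_\tau-u)_+\,d\H^1\geq\frac{q(y)^2}{8\,|\partial_eu(y)|}\,.
\]
If $q(y)<0$, the same bound holds for the integral of $(u-\tau p_\tau)_+$ over $V\cap E$. We sum over finitely many points, using disjoint intervals, and integrate in $z$. By Fatou's lemma and~\eqref{Lambda}, the integral in~\eqref{dual} is at most $8\|T\|$.
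\end{proof}

\begin{theorem}\label{thm:perimeter}
Let $g$ be a smooth indefinite kernel. For every $m>0$ problem~\eqref{Psets} has a solution, and every solution of~\eqref{Pdens} is the characteristic function of a bounded set of finite perimeter.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:existence}, any solution is some $\chi_E$. As its support is compact, it suffices to prove~\eqref{BV} in a ball around each point $x_0$ of the support. Let $q$ be given by Lemma~\ref{lem:dual}, and let $j\in\{0,\dots,L\}$ be its order of vanishing at $x_0$. There are $N$ independent directions $e$ with $\partial_e^jq(x_0)\neq0$. For each of them,
\[
\partial_e^{2j}(q^2)(x_0)=\binom{2j}j\big(\partial_e^jq(x_0)\big)^2>0\,,
\]
so there are $c,r>0$ such that $\partial_e^{2j}(q^2)\geq(2j)!\,c$ in $B_r(x_0)\subseteq B$.

Take a line for which Lemma~\ref{lem:lines} holds, and $2j+1$ distinct points $y_n=z+t_ne$ of $J_z\cap B_r(x_0)$. Set $w_n=\prod_{i\neq n}(t_n-t_i)$. The mean value theorem for divided differences gives
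\[
\sum_{n=0}^{2j}\frac{q(y_n)^2}{w_n}\geq c\,.
\]
So $q(y_n)^2\geq c\,|w_n|/(2j+1)>0$ for at least one $n$. On the other hand, $u$ vanishes at all the points $y_i$. The remainder formula for polynomial interpolation then yields
\[
|\partial_eu(y_n)|\leq\frac{|w_n|}{(2j+1)!}\,\max_{\overline B}|\partial_e^{2j+1}u|\,.
\]
Thus, among any $2j+1$ points of $J_z\cap B_r(x_0)$, there is one where $q\neq0$ and $q^2/|\partial_eu|\geq c'$, with $c'>0$ independent of the line. It follows that
\[
\#\big(J_z\cap B_r(x_0)\big)\leq2j+\frac1{c'}\sum_{y\in J_z\cap B,\ q(y)\neq0}\frac{q(y)^2}{|\partial_eu(y)|}\,.
\]
We integrate over the lines which meet $B_r(x_0)$, and~\eqref{BV} follows from~\eqref{dual}.
\end{proof}

We turn to the smoothness of the boundary. Call $x$ a \emph{regular point} if $u(x)=0$ and $\nabla u(x)\neq0$. Near such a point, by~\eqref{EL}, $E$ coincides up to a null set with one side of a hypersurface which is as smooth as $u$. The \emph{essential boundary} $\partial^eE$ is the set of points where $E$ has neither density $0$ nor density $1$. It is contained in $\spt|D\chi_E|$, which is the topological boundary of a suitable representative of $E$. In turn, $\spt|D\chi_E|\subseteq\{u=0\}$.

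\begin{defin}\label{def:partial}
An optimal set $E$ of finite perimeter is \emph{partially regular} if the following holds. For $N\geq3$, $\H^{N-2}$-almost every point of $\partial^eE$ is regular. For $N=2$, all but finitely many points of $\spt|D\chi_E|$ are regular.
\end{defin}

\begin{prop}\label{prop:partial}
Let $g\in C^2(\R^N)$, and let $E$ be an optimal set of finite perimeter for which $F$ is finite. Then $E$ is partially regular.
\end{prop}

\begin{proof}
Let $\Sigma=\{u=0,\ \nabla u=0\}$, and define the measure
\[
\omega(A)=\int_{A\cap\partial^*E}\frac{d\H^{N-1}}{|\nabla u|}\,.
\]
Applying~\eqref{slice} and~\eqref{linesD} in the coordinate directions, we get $\omega(U)\leq N\,D(U)$. So $\omega$ is a Radon measure on $\R^N\setminus F$. Its density is infinite on $\Sigma$, and this forces
\begin{equation}\label{null}
\H^{N-1}\big((\partial^*E\cap\Sigma)\setminus F\big)=0\,,\qquad\omega(\Sigma\setminus F)=0\,.
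\end{equation}

Let $N\geq3$ and $x\in(\partial^eE\cap\Sigma)\setminus F$. The ratio $|E\cap B_r(x)|/|B_r|$ is continuous in $r$ and tends neither to $0$ nor to $1$. So it stays away from both values along a sequence $r\searrow0$. For these radii, the relative isoperimetric inequality gives $\H^{N-1}(\partial^*E\cap B_r(x))\geq cr^{N-1}$. Since $|\nabla u|\leq Cr$ in $B_r(x)$, we deduce
\[
\limsup_{r\searrow0}r^{2-N}\omega(B_r(x))>0\,.
\]
A Radon measure dominates $t\,\H^{N-2}$ on the set where its upper $(N-2)$-density is at least $t$, see~\cite[Theorem~2.56]{AFP}. With~\eqref{null}, this gives $\H^{N-2}((\partial^eE\cap\Sigma)\setminus F)=0$, as required.

Let now $N=2$, and suppose that $x\in(\spt|D\chi_E|\cap\Sigma)\setminus F$. By~\eqref{null}, there are regular points $x'$ arbitrarily close to $x$. Let $M\geq1$ be a Lipschitz constant for $\nabla u$ in $B_1(x)$, and solve
\[
\dot\gamma=\nabla^\perp u(\gamma)\,,\qquad\gamma(0)=x'\,.
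\]
For $0\leq t\leq1/(2M)$, Gronwall's lemma gives
\[
|\gamma(t)-x|\leq2|x'-x|\,,\qquad|\dot\gamma(t)-\dot\gamma(0)|\leq(\sqrt e-1)\,|\dot\gamma(0)|\,.
\]
So on this interval $\gamma$ is an injective curve of regular points. Since its speed is $|\nabla u|$, its image has $\omega$-measure $1/(2M)$. Therefore $\omega(B_r(x))\geq1/(2M)$ for all $r>0$. This is impossible, because $\omega$ is finite near $x$ and $\omega(\{x\})=0$. Hence the non-regular points of $\spt|D\chi_E|$ all belong to $F$.
\end{proof}

\subsection{Results for mildly repulsive and power-law kernels}

For a mildly repulsive kernel the potential has only finitely many derivatives. We therefore need a sharp estimate of $D$ near the points of $F$.

\begin{lemma}\label{lem:sector}
Let $g$ be mildly repulsive, let $\chi_E$ solve~\eqref{Pdens}, and let $x_0\in F$. Let $\Gamma$ be an open cone with vertex $0$ such that $x\cdot y\geq|x||y|/2$ for all $x,y\in\Gamma$, and set
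\[
S_r=x_0+\{x\in\Gamma:\ r<|x|<3r\}\,.
\]
Then $D(S_r)<r^{-\beta}$ for all sufficiently small $r$.
\end{lemma}

\begin{proof}
Assume $x_0=0$. If the claim fails, we can find $R$ as small as we like, and then $r$ with $r/R$ as small as we like, such that $D(S_R)\geq R^{-\beta}$ and $D(S_r)\geq r^{-\beta}$. We take $r<R/6$, and $R$ so small that on $(0,6R]$
\[
-Ct^\beta\leq g(t)\leq0\,,\qquad g'(t)\leq-ct^{\beta-1}\,.
\]
Here and below the constants depend only on $g$. For $x\in S_R$ and $y\in S_r$ we have $|y|\leq|x|/2$ and $|x|^2-|x-y|^2\geq|y|(|x|-|y|)$. Hence $|x|-|x-y|\geq r/4$ and $|x-y|\geq R/2$, which gives
\begin{equation}\label{gain}
g(x)-g(x-y)\leq-cR^{\beta-1}r\,.
\end{equation}

For $\theta\in(0,1)$ we apply Lemma~\ref{lem:clusters} to the sets $B_\rho$, $S_r$, $S_R$, with weights $1-\theta$, $-1$, $\theta$, and let $\rho\searrow0$. Recall that $D(B_\rho)=+\infty$. If $\nu_1,\nu_2$ are probability measures on $S_r,S_R$, their self-energies are non-positive. So, by~\eqref{gain},
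\[
\begin{split}
\tfrac12\,\E\big((1-\theta)\delta_0-\nu_1+\theta\nu_2\big)&\leq-(1-\theta)\int g\,d\nu_1-\theta^2\int g\,d\nu_2+\theta\iint\big(g(x)-g(x-y)\big)\,d\nu_2(x)\,d\nu_1(y)\\
&\leq C\big(r^\beta+\theta^2R^\beta\big)-c\,\theta R^{\beta-1}r\,.
\end{split}
\]
The other term in Lemma~\ref{lem:clusters} is at most $2(r^\beta+\theta^2R^\beta)$. Choosing $\theta=\eta r/R$ and dividing by $R^{\beta-2}r^2$, we arrive at
\[
0\leq C(r/R)^{\beta-2}+C\eta^2-c\,\eta\,.
\]
Since $\beta>2$, this is false if we take first $\eta$ and then $r/R$ small enough.
\end{proof}

\begin{theorem}\label{thm:mild}
Let $g$ be mildly repulsive. For every $m>0$ problem~\eqref{Psets} has a solution, and every solution of~\eqref{Pdens} is the characteristic function of a bounded, partially regular set of finite perimeter.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:existence}, any solution is some $\chi_E$. Let $x_0\in F$. Finitely many cones as in Lemma~\ref{lem:sector} cover $\R^N\setminus\{0\}$, and the corresponding sectors $S_{2^{-i}}$ with $i$ large cover a punctured ball $B_r(x_0)\setminus\{x_0\}$. Since $D$ is finite on each sector, $x_0$ is isolated in $F$. As $F$ is compact, it is finite. Moreover, summing~\eqref{linesD} over the sectors, we obtain for every $\gamma>\beta$ and every direction $e$
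\begin{equation}\label{weighted}
\int_{e^\perp}\ \sum_{y\in J_z,\ 0<|y-x_0|<r}\frac{|y-x_0|^\gamma}{|\partial_eu(y)|}\,dz\leq C\sum_{i\geq0}2^{-i(\gamma-\beta)}<\infty\,.
\end{equation}

We next check the regularity of $u$. Recall that $k=\lfloor\beta\rfloor+1$, so that $\beta-k\geq-1$. As $N\geq2$, the distributional derivatives of $g$ up to order $k$ are locally integrable. Treating separately the regions $|x|<2|h|$ and $|x|\geq2|h|$, we find for small $h$ and every ball $B$
\[
\int_B|D^kg(x+h)-D^kg(x)|\,dx\leq C|h|\log(1/|h|)\,.
\]
Hence $u\in C^{k,\sigma}_{\rm loc}$ for every $\sigma<1$. We fix $\sigma$ so that $\gamma:=k-1+\sigma>\beta$.

Take a line for which Lemma~\ref{lem:lines} holds, and $y\in J_z\cap B_r(x_0)$. Suppose that $k$ other points of $J_z$ are at least as close to $x_0$ as $y$. Then $u$ has $k+1$ zeros on a segment containing $y$, of length at most $2|y-x_0|$. By Rolle's theorem, each of $\partial_eu,\dots,\partial_e^ku$ vanishes somewhere on this segment, and therefore
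\[
|\partial_eu(y)|\leq C|y-x_0|^\gamma\,.
\]
This applies to all but at most $k$ points of any finite subset of $J_z\cap B_r(x_0)$. So $\#(J_z\cap B_r(x_0))$ is at most $k$ plus a constant multiple of the sum in~\eqref{weighted}, and~\eqref{BV} holds in $B_r(x_0)$.

Around a point outside $F$, \eqref{BV} follows directly from~\eqref{linesD}, because $\nabla u$ is locally bounded. Thus $E$ has finite perimeter, and Proposition~\ref{prop:partial} applies.
\end{proof}

\begin{corol}\label{cor:power}
Let $g$ be given by~\eqref{power} with $\alpha>\beta\geq2$. For every $m>0$, every solution of~\eqref{Pdens} is the characteristic function of a set of finite perimeter. If $\beta>2$, this set is partially regular.
\end{corol}

\begin{proof}
The case $\beta>2$ is contained in Theorem~\ref{thm:mild}. For $\beta=2$ we use the sign of the bilaplacian, as in~\cite{CS}. The fourth derivatives of $g$ are locally integrable, and
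\[
\Delta^2g=(\alpha-2)(\alpha+N-2)(\alpha+N-4)|x|^{\alpha-4}>0\,.
\]
So $u\in C^4$ and $\Delta^2u>0$. Each point then has a ball around it in which $\partial_e^4u\neq0$ for $N$ independent directions $e$. In this ball, a line parallel to $e$ contains at most four zeros of $u$. Hence $\{u=0\}$ is negligible, $f=\chi_{\{u<0\}}$ by~\eqref{EL}, and~\eqref{BV} holds.
\end{proof}

\subsection{Generic kernels and counterexamples}

It remains to show that the conclusions of Theorem~\ref{thm:mild} are typical for smooth kernels, and that some assumption is necessary.

\begin{lemma}\label{lem:kergin}
Let $g$ be strongly indefinite, with $K$ and $L$ as in Definition~\ref{def:kernels}. There is $r>0$ such that every set on which $g$ is conditionally positive has at most $L$ points in each ball of radius $r$.
\end{lemma}

\begin{proof}
By translation invariance, it is enough to consider distinct points $x_0,\dots,x_L\in B_r(0)$, with $r\leq1$. By the choice of $L$, there is a non-zero $S=\sum a_i\delta_{x_i}$ which annihilates the polynomials of degree less than $K$. In particular $\sum a_i=0$.

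Let $\Pi\varphi$ be the Taylor polynomial of $\varphi$ of degree $L$ at the origin, and set $T=S\circ\Pi\in\mathcal T_{K,L}$. Polynomials of degree $L$ take arbitrary values at $L+1$ points, so $T\neq0$. We normalize $S$ so that the coefficient vector of $T$ has length one. Then $\E(T)\leq-c$, where $c>0$ depends only on $g$.

The Kergin interpolant~\cite{Ker,MM} of a smooth function $\varphi$ is the polynomial
\[
\mathcal K\varphi(x)=\sum_{j=0}^L\int_{\{s_i\geq0,\ s_1+\dots+s_j\leq1\}}D^j\varphi\Big(x_0+\sum_{i=1}^js_i(x_i-x_0)\Big)[x-x_0,\dots,x-x_{j-1}]\,ds\,,
\]
where the term with $j=0$ is $\varphi(x_0)$. It has degree at most $L$ and agrees with $\varphi$ at $x_0,\dots,x_L$. When all the points are at the origin, the formula gives $\Pi\varphi$. So the coefficients of $\mathcal K\varphi-\Pi\varphi$ are bounded by $Cr\|\varphi\|_{C^{L+1}(B_1)}$. Since $S(\varphi)=S(\mathcal K\varphi)=T(\mathcal K\varphi)$, we get
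\[
|S(\varphi)-T(\varphi)|=|T(\mathcal K\varphi-\Pi\varphi)|\leq Cr\|\varphi\|_{C^{L+1}(B_1)}\,.
\]
Applying this in both variables of $g(x-y)$ gives $\E(S)\leq-c+Cr$, which is negative for small $r$.
\end{proof}

\begin{theorem}\label{thm:generic}
The strongly indefinite kernels form an open and dense subset of the smooth kernels, in the topology of locally uniform convergence of all derivatives. For each of them:
\begin{enumerate}
\item for every $m>0$, every solution of~\eqref{Pdens} is the characteristic function of a bounded, partially regular set of finite perimeter, whose boundary is $C^\infty$ near its regular points;
\item every solution of~\eqref{Pmeas} is a finite sum of Dirac masses.
\end{enumerate}
\end{theorem}

\begin{proof}
For each $K$, negative definiteness on $\mathcal T_{K,L}$ is an open condition on finitely many derivatives at the origin. For density, take a smooth kernel $g$ and any $K\geq1$, and consider for $t\geq1$ the kernels
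\[
g_t(x)=g(x)-t^{\frac12-K}e^{-t|x|^2}\,.
\]
As $t\to\infty$, we have $g_t-g\to0$ uniformly, together with all derivatives up to order $2K-2$. Let $T\in\mathcal T_{K,L}$ have coefficients $a=(a_\kappa)$. By the Fourier transform, its energy for $e^{-t|x|^2}$ equals
\[
(4\pi)^{-N/2}\int_{\R^N}\Big|\sum_\kappa a_\kappa\,t^{|\kappa|/2}(i\zeta)^\kappa\Big|^2e^{-|\zeta|^2/4}\,d\zeta\geq c\sum_\kappa t^{|\kappa|}a_\kappa^2\geq c\,t^K|a|^2\,.
\]
So its energy for $g_t$ is at most $(C-c\sqrt t\,)|a|^2$, and $g_t$ is strongly indefinite for large $t$. Since $K$ is arbitrary, density follows.

Let now $g$ be strongly indefinite, hence indefinite. Theorem~\ref{thm:perimeter} gives existence and finite perimeter. By Lemmas~\ref{lem:clusters} and~\ref{lem:kergin} the compact set $F$ is finite. Since $u$ is smooth, (1) follows from Proposition~\ref{prop:partial}.

For (2), let $\mu$ be a solution, and take distinct points $x_i\in\spt\mu$ and weights with $\sum a_i=0$. Let $\nu_i$ be the normalized restriction of $\mu$ to $B_\rho(x_i)$, and set $\nu=\sum a_i\nu_i$. Both $\mu+t\nu$ and $\mu-t\nu$ are competitors for small $t$, so $\E(\nu)\geq0$. Letting $\rho\searrow0$, we see that $g$ is conditionally positive on $\spt\mu$. Testing with two points gives $g(x-y)\leq g(0)$ for $x,y\in\spt\mu$, so the support is bounded. By Lemma~\ref{lem:kergin} it is finite.
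\end{proof}

Finally, weak repulsion alone implies neither existence nor regularity.

\begin{prop}\label{prop:examples}
There are smooth kernels $g_1,g_2$, vanishing at the origin and negative for $0<|x|\leq2$, such that for every $0<m<|B_1|$:
\begin{enumerate}
\item problem~\eqref{Psets} for $g_1$ has no solution;
\item problem~\eqref{Psets} for $g_2$ has a solution of infinite perimeter.
\end{enumerate}
\end{prop}

\begin{proof}
Let
\[
\Phi(s)=\int_{B_1}e^{-isx_1}\,dx=(2\pi)^{N/2}s^{-N/2}J_{N/2}(s)\,,
\]
where $J_{N/2}$ is the Bessel function. This is an even entire function, and its zeros $\pm s_k$, $k\geq1$, are real and simple, with $s_k\sim\pi k$. Let $\phi(x)$ be the average of $\cos(x\cdot e)$ over $e\in\mathbb S^{N-1}$, so that $\phi<1$ away from the origin. Let $h$ be smooth and radial, with $h=0$ for $|x|\leq2$, $h>0$ for $|x|>2$, and $h=|x|^2$ for large $|x|$. We set
\[
g_1(x)=\sum_{k\geq1}2^{-k}\phi(s_kx)-1+h(x)\,,\qquad g_2(x)=\phi(s_1x)-1+h(x)\,.
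\]
The energy of a density $f$ for $\phi(s_k\,\cdot)$ is the average of $|\hat f|^2$ over the sphere of radius $s_k$. So for both kernels $\E(f)\geq-m^2$. Equality holds if and only if $\spt f$ has diameter at most $2$ and $\hat f$ vanishes on the relevant spheres. In particular it holds for $\theta\chi_{B_1}$, where $\theta=m/|B_1|<1$.

(1) Let $f$ be any solution of~\eqref{Pdens} for $g_1$, and fix a direction $e$. Let $x^*$ minimize $x\cdot e$ on $\spt f$, set $t_e=x^*\cdot e+1$, and define
\[
G(s)=\int f(x)\,e^{-is(x\cdot e-t_e)}\,dx\,.
\]
This entire function vanishes at the points $\pm s_k$, and $|G(s)|\leq m\,e^{|{\rm Im}\,s|}$. By the asymptotics of Bessel functions, $|\Phi(s)|\geq c\,|s|^{-(N+1)/2}e^{|{\rm Im}\,s|}$ on a sequence of circles with radii tending to infinity. Hence $G/\Phi$ is a polynomial. Moreover $\spt f\subseteq\overline{B_2(x^*)}$, so for real $t\geq1$
\[
0\leq G(it)\leq2^Ne^{-t}\,\Phi(2it)\leq C\,\Phi(it)\,.
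\]
The polynomial is therefore constant, and $G=\theta\Phi$. From $G'(0)=0$ we get $t_e=b\cdot e$, where $b$ is the barycentre of $f$. As $e$ is arbitrary, $f=\theta\chi_{B_1(b)}$, which is not a characteristic function.

(2) Consider the shells $A_i=\{1-2^{-i}\leq|x|<1-2^{-i-1}\}$, $i\geq0$. By Lyapunov's convexity theorem, there are radial sets $E_i\subseteq A_i$ with
\[
|E_i|=\theta|A_i|\,,\qquad\int_{E_i}\phi(s_1x)\,dx=\theta\int_{A_i}\phi(s_1x)\,dx\,.
\]
Their union $E$ has volume $m$, and $\hat\chi_E=\theta\,\Phi(s_1)=0$ on the sphere of radius $s_1$. So $E$ is optimal for $g_2$. Since $E$ is radial and fills a proper fraction of each shell, its perimeter inside $A_i$ is at least $\H^{N-1}(\partial B_{1/2})$ for every $i\geq1$.
\end{proof}

\begin{remark}
We do not know whether the exponent $N-2$ in Definition~\ref{def:partial} can be lowered, nor whether singular points actually occur for power-law kernels. For $\beta=2$ and $\alpha\geq4$, Corollary~\ref{cor:power} gives finite perimeter but not partial regularity. Our second variation arguments do not apply to powers $\beta<2$, because those kernels are conditionally positive at small scales.
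\end{remark}

\end{document}
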